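\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bb}[1]{\mathbf{#1}}

\title{Segment Representations of Planar Graphs\\ with Five Prescribed Directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colour a planar graph properly with at most five directions. We prove that the graph is the intersection graph of segments with exactly these directions, provided that no induced cycle of length four or five carries distinct directions in their cyclic order. Five is best possible: with six directions, excluding such induced cycles of every length is not enough. We also show that some countable planar graph needs infinitely many directions if parallel segments must be disjoint. Whether five directions suffice for every finite planar graph remains open.
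\end{abstract}

\section{Preliminaries}

A \emph{segment representation} of a graph gives each vertex $v$ a line segment $\bb v$ in the plane, so that two segments meet exactly when their vertices are adjacent. Ehrlich, Even and Tarjan~\cite{EET} represented planar graphs by arbitrary curves, and Scheinerman~\cite{Sch} conjectured that segments are enough. Curves that cross at most once were obtained in~\cite{CGO}, grid paths with two bends in~\cite{CU}, and both properties together by Biedl and Derka~\cite{BD}. Chalopin and Gon\c calves~\cite{CG} proved the conjecture. Gon\c calves, Isenmann and Pennarun~\cite{GIP} later showed that L-shapes suffice, which settled the questions about shapes raised in~\cite{BD}.

For segments, the counterpart of few shapes is few directions. Throughout, adjacent segments are not parallel, so the directions form a proper colouring. Two directions suffice for bipartite planar graphs~\cite{FOP,HNZ}, and three suffice for triangle-free ones~\cite{dC}. Gon\c calves~\cite{G3} extended the latter result to all 3-colourable planar graphs. West~\cite{West} had conjectured that four directions always suffice. Gon\c calves~\cite{G4} refuted this, building on work of Kardo\v s and Narboni~\cite{KN}. Thus five is the smallest number of directions that could work for all planar graphs, and a proper colouring alone does not guarantee a representation. Which colourings do?

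Call a cycle \emph{monotone} if its vertices have pairwise distinct directions and these occur along the cycle in their cyclic order, or in the reverse order. A \emph{hole} is an induced cycle with at least four vertices.

\medskip\noindent{\bf Our Results: }
For up to five directions, it is enough to avoid monotone holes.

\begin{theorem}\label{thm:five}
Let $G$ be a finite planar graph, properly coloured with at most five directions. If no hole of $G$ is monotone, then $G$ has a segment representation in which every segment has the direction of its vertex.
\end{theorem}

For three directions the hypothesis is void, and we recover the theorem of~\cite{G3}. For four it cannot be dropped, by~\cite{G4} and the Four Colour Theorem. For six it no longer suffices, even if the segments have a lot of room to turn.

\begin{theorem}\label{thm:six}
There is a planar graph with a proper colouring by $0,\dots,5$ such that every hole repeats a colour and the following holds. If $I_0,\dots,I_5$ are disjoint intervals of directions in cyclic order, then no segment representation gives every vertex of colour $i$ a direction in $I_i$.
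\end{theorem}

In particular, Scheinerman's conjecture has no list version, whatever the size of the lists of directions. Finiteness is also needed in Theorem~\ref{thm:five}.

\begin{theorem}\label{thm:inf}
There is a countable planar graph that has no segment representation with finitely many directions, although each of its finite induced subgraphs has one with four.
\end{theorem}

We do not prove that every finite planar graph has a representation with five directions. Theorem~\ref{thm:five} shows that this would follow from a statement about colourings alone; see Section~\ref{sec:end}.

Our construction starts from a linear system whose solution is a possibly degenerate dissection of a triangle. For three directions this is the approach of~\cite{G3}, which adapts a method of Felsner. Dissections with general prescribed slopes are studied in~\cite{KS,Ken}. The idea of letting several segments meet in a point and separating them afterwards is taken from~\cite{CG}, and the recursion into separating triangles follows~\cite{CGO,BD}. The main difficulty is that the directions cannot be perturbed, so many such points may coincide. We show by a dimension count that the points can be resolved one at a time.

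\section{Definitions and Basic Results}

A \emph{direction} is an element of $\mathbb R/\pi\mathbb Z$. We write $\theta(v)$ for the direction of vertex $v$. Graphs are simple and, except in Section~\ref{sec:inf}, finite. A \emph{triangulation} is a plane graph in which all faces are triangles. Cycles of a plane graph are read counter-clockwise (CCW).

\subsection{Windings and Signs}

For an edge $uv$, let $\delta(u,v)\in(0,\pi)$ be defined by $\theta(v)=\theta(u)+\delta(u,v)$. Then $\delta(u,v)+\delta(v,u)=\pi$. The \emph{winding} $w(Q)$ of a cycle $Q$ is the sum of $\delta$ along $Q$, divided by $\pi$. It is an integer between $1$ and $|Q|-1$, and $Q$ is monotone exactly when it takes one of these two extreme values. A cycle with winding $1$ is \emph{negative}. A triangle with winding $2$ is \emph{positive}.

Suppose that a cycle $Q$ of a triangulation encloses $P$ positive faces, $N$ negative faces and $e$ edges. Then $2P+N=w(Q)+e$ and $3(P+N)=|Q|+2e$. Hence
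\begin{equation}\label{eq:sigma}
\sigma(Q):=P-N=2w(Q)-|Q|,\qquad |\sigma(Q)|\le |Q|-2.
\end{equation}

\begin{lemma}\label{lem:glue}
Let $\mathcal F$ be a set of interior faces of a triangulation that have the same sign and are connected through shared edges. Then $\mathcal F$ triangulates a monotone cycle with no vertex inside. In particular, the adjacency graph of $\mathcal F$ is a tree.
\end{lemma}
\begin{proof}
After mirroring the embedding if necessary, the faces are negative. We add them one by one, keeping a negative boundary cycle. Suppose that the face $(v,u,t)$ is added along the boundary edge $(u,v)$. Since it is negative, $\delta(u,t)+\delta(t,v)=\delta(u,v)$. So the winding of the boundary does not change. Moreover, $\theta(t)$ lies in the open arc from $\theta(u)$ to $\theta(v)$, which contains no direction of the current boundary. Hence $t$ is a new vertex.
\end{proof}

\subsection{Spans}

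Fix a unit normal $n_v$ to $\theta(v)$. A \emph{height} $h_v$ determines the line $\ell_v=\{y:\langle y,n_v\rangle=h_v\}$. Each edge $uv$ has a \emph{crossing point} $z_{uv}=\ell_u\cap\ell_v$, which depends linearly on the heights. The \emph{span} of $v$ is the convex hull of the crossing points of the edges at $v$. In our constructions, $\bb v$ is always the span of $v$. Adjacent spans meet by definition, so our task is to keep the others apart.

For a triangle $T=(u,v,t)$ of the graph, let $\Delta_T$ be the triangle with corners $z_{tu},z_{uv},z_{vt}$. It is either a point or a proper triangle. The exterior angles of a proper triangle sum to $2\pi$, so these corners are in CCW order exactly when $T$ is positive. Fix a linear form in $h_u,h_v,h_t$ that vanishes exactly when $\Delta_T$ is a point, and call it the \emph{size} of $T$. Its three coefficients are non-zero. We call $T$ \emph{empty} if $\Delta_T$ is proper and its interior meets no span.

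A representation is \emph{simple} if no three segments share a point. A simple representation by spans remains one under small changes of the heights. Empty triangles also remain empty: any further span that touches $\Delta_T$ ends at its crossing point with a side of $\Delta_T$, and it continues to do so.

\subsection{The Fan Technique}

Consider a triangulated monotone cycle $(0,1,\dots,m)$, or a single edge if $m=1$. Rotate and reflect the plane so that $\theta(0)$ is horizontal and the upward directions of $1,\dots,m$ are in left-to-right order. A \emph{model} is a simple representation in which $0$ is a whole line, every other vertex is an upward ray starting at its lowest crossing point, and all interior faces are empty.

Suppose that $0$ is adjacent to all other vertices. Choose $\ell_0$ and $\ell_1$ arbitrarily. For $1\le i<m$, let $\ell_{i+1}$ pass through the point of $\ell_i$ at depth $i$ below $\ell_0$. Above depth $i$, the lines $\ell_i,\dots,\ell_m$ are in left-to-right order, and ray $i$ stops at that depth. So only consecutive rays meet, and the triangles $(0,i,i+1)$ are empty. We call this model the \emph{fan with base $0$}. All its rays lie weakly to the left of $\ell_m$. All its triangles lie in the closed quadrant below $\ell_0$ and to the left of $\ell_m$.

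\begin{lemma}\label{lem:model}
If $m\le4$, then a model exists.
\end{lemma}
\begin{proof}
If $0$ is adjacent to all other vertices, use the fan.

Next suppose that its only neighbours are $1$ and $m$. The polygon $(1,\dots,m)$ has at most four vertices, so by symmetry we may assume that $1$ is adjacent to all of them. Draw the fan with base $1$ and rays $2,\dots,m$. Its rays lie weakly on the side of $\ell_m$ that contains the upper end of $\ell_1$. They therefore avoid the open wedge between the downward halves of $\ell_1$ and $\ell_m$. Place $\ell_0$ below all crossing points, and let rays $1$ and $m$ end on it.

Up to symmetry, the remaining case has $m=4$ and faces $(0,1,2)$, $(0,2,4)$, $(2,3,4)$. Draw $(0,2,3,4)$ as in the previous case, so that nothing lies below $\ell_0$. Put $\ell_1$ so far to the left that it is to the left of the other rays everywhere on and above $\ell_0$. Extend rays $1$ and $2$ to their crossing point below $\ell_0$.
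\end{proof}

\subsection{Tame Triangulations and Their Sketches}

\begin{definition}[Tame triangulation]
A properly coloured triangulation with outer cycle $(A,B,C)$ is \emph{tame} if $(A,B,C)$ is positive, no negative cycle has a vertex in its interior, and no monotone cycle has six or more vertices.
\end{definition}

Let $G$ be tame, with $n$ vertices. In this subsection and in Section~\ref{sec:tame}, ``face'' means interior face, and vertices other than $A,B,C$ are \emph{inner}. By~\eqref{eq:sigma}, exactly $n-3$ of the $2n-5$ faces are negative.

\begin{definition}[Cluster]
The \emph{clusters} are the classes of the finest partition of the edges in which the three edges of each negative face lie in the same class.
\end{definition}

Write $V(p)$ for the vertex set of a cluster $p$, and $|p|$ for its number of vertices. By Lemma~\ref{lem:glue}, $p$ is a single edge or a triangulated negative cycle. It contains $|p|-2$ faces, and $|p|\le5$.

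\begin{lemma}\label{lem:sparse}
Every set $K$ of at least two clusters covers at least $3+\sum_{p\in K}(|p|-2)$ vertices.
\end{lemma}
\begin{proof}
Let $H$ be a block of the union of $K$, and let $\nu$ be the number of negative faces of $G$ whose edges lie in $H$. We claim that $\nu\le|V(H)|-2$, with equality only if $H$ lies in one cluster. This is clear for a single edge. Otherwise let $Q$ be the outer cycle of $H$, and let $Q_1,Q_2,\dots$ bound the faces of $H$ other than these $\nu$. By~\eqref{eq:sigma} and Euler's formula,
\[
\nu=\sum_i\sigma(Q_i)-\sigma(Q)\le\sum_i(|Q_i|-2)+|Q|-2=2|V(H)|-4-\nu .
\]
If equality holds, then $Q$ is negative and so has no vertex inside. It then encloses $|Q|-2$ faces of $G$, all negative by~\eqref{eq:sigma}. This proves the claim.

If the union of $K$ is one block, the inequality in the claim is strict and we are done. If it has $b\ge2$ blocks, then it has at least $1+\sum_H(|V(H)|-1)\ge1+b+\sum_{p\in K}(|p|-2)$ vertices.
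\end{proof}

Put $\Delta=\Delta_{(A,B,C)}$. For an inner vertex $v$, the directed sides on $\ell_v$ of the triangles of the faces at $v$ form a closed walk along $\ell_v$. For an outer vertex, they form a closed walk together with the reversed side of $\Delta$. We call this the \emph{walk of $v$}. A closed walk along a line cancels out, so the oriented boundaries of all face triangles add up to that of $\Delta$. Taking winding numbers gives, for any heights and at every point on none of the lines,
\begin{equation}\label{eq:tile}
\sum_{f\text{ positive}}1_{\Delta_f}-\sum_{f\text{ negative}}1_{\Delta_f}=1_\Delta .
\end{equation}

\begin{lemma}\label{lem:linear}
The heights of $A,B,C$ and the sizes of the negative faces can be prescribed arbitrarily. They determine all heights linearly.
\end{lemma}
\begin{proof}
These are $n$ linear forms in $n$ variables. Suppose that they all vanish. Then $\Delta$ and the negative triangles are points, and by~\eqref{eq:tile} so are the positive ones. Thus all crossing points equal $z_{AB}=0$, and all heights vanish.
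\end{proof}

The sizes of the faces of a cluster determine its lines up to a common translation. So we may choose the shape of each cluster independently.

Now fix $\ell_A,\ell_B,\ell_C$ so that $\Delta$ is proper, and give all negative faces size zero. The union of the resulting inner spans is the \emph{sketch} of $G$ in $\Delta$. By uniqueness, each of its crossing points is an affine combination of the corners of $\Delta$ whose coefficients do not depend on $h_A,h_B,h_C$.

Finally, consider the \emph{corner cluster} that contains the outer edge $AB$. Since $(A,B,C)$ is positive, $\delta(A,C)+\delta(C,B)=\delta(A,B)$. As in Lemma~\ref{lem:glue}, $C$ is not in the cluster, and replacing $AB$ by $A,C,B$ on its boundary gives a monotone cycle. So the cluster has at most four vertices, and $A$ or $B$ is adjacent to all its other vertices. If $A$ is, then the closed quadrant of $\ell_A\cup\ell_B$ that lies across $\ell_A$ from $\Delta$ is an \emph{exit} at the corner $z_{AB}$. The same applies to $B$, and to the other two corners. Both quadrants adjacent to that of $\Delta$ are exits, unless the cluster has four vertices.

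\section{Constructions for Tame Triangulations}\label{sec:tame}

The next lemma is the core of the proof of Theorem~\ref{thm:five}. The set $Z$ will later stand for the rest of the picture.

\begin{lemma}\label{lem:main}
Let $G$ be tame, let $\Delta$ be proper, and choose an exit at each corner. Let $Z\subseteq\mathbb R^2$ satisfy the following.
\begin{enumerate}[(Z1)]
\item The closure $\overline Z$ meets the sketch at most in corners of $\Delta$.
\item In some neighbourhood of each corner $c$, neither $\overline Z\cap\Delta$ nor the intersection of $Z$ with the chosen exit contains a point other than $c$.
\end{enumerate}
Then the inner heights can be chosen so that:
\begin{enumerate}[(a)]
\item The spans form a simple representation of $G$ in which all negative faces are empty. This remains true if $\bb A,\bb B,\bb C$ are replaced by their lines.
\item The inner spans avoid $Z$. The closed triangles of the negative faces meet $Z$ at most in corners of $\Delta$.
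\item Such a triangle that contains a corner of $\Delta$ lies in the chosen exit. The parts of $\bb A,\bb B,\bb C$ outside $\Delta$ lie on sides of such triangles.
\end{enumerate}
\end{lemma}

We start with the heights of the sketch and change them in finitely many steps, each as small as we like. At any time, each cluster is \emph{closed} or \emph{open}; initially all are closed. The faces of a closed cluster have size zero, so all its crossing points are one point, its \emph{site}. An open cluster $p$ has a compact disk $D_p$. These disks are pairwise disjoint and satisfy:
\begin{enumerate}[(O1)]
\item The crossing points of $p$ lie in the interior of $D_p$, and no other crossing point lies in $D_p$.
\item Only spans of $V(p)$ meet $D_p$, and at most one of them leaves $D_p$ in both directions.
\item The spans of $V(p)$ form a simple representation of $p$, and the faces of $p$ are empty.
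\end{enumerate}
These conditions survive small changes of the heights.

\subsection{The Picture Outside the Disks}

The \emph{tiles} are the proper triangles of positive faces, together with the exterior of $\Delta$. Every proper triangle of a negative face lies in a disk. Hence, by~\eqref{eq:tile}, outside the disks the tiles cover the plane and have disjoint interiors. Every non-zero step of a walk that is not contained in a disk is a side of a tile, and has that tile on its left.

\begin{claim}\label{cl:meet}
Let $y$ be a point of $\bb v$ outside the disks. Then $y\in\Delta$. If $y$ is a site or lies on another span, then $y$ is the crossing point of an edge at $v$.
\end{claim}
\begin{proof}
First, every site is a corner of a triangular tile. Indeed, not all edges have their crossing point at this site, so some face has one edge that does and one that does not. The triangle of this face is proper and not contained in a disk.

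Suppose that $y$ is not the crossing point of an edge at $v$. The walk of $v$ then passes through $y$ in both directions, and the tiles of these two steps cover a neighbourhood of $y$. No tile has a corner at $y$, so $y$ is not a site. The walk of another span through $y$ would use the same two tile sides. This is impossible, since each side belongs to one vertex.

In either case $y$ lies on a triangular tile. Near $y$, this tile does not overlap the exterior of $\Delta$, so $y\in\Delta$.
\end{proof}

In particular, the sketch lies in $\Delta$ and meets its boundary in finitely many points.

\subsection{Finding an Isolated Cluster}

A closed cluster is \emph{isolated} if no other closed cluster has the same site.

\begin{claim}\label{cl:iso}
If some cluster is closed, then some cluster is isolated after an arbitrarily small change of the inner heights that keeps the closed clusters closed.
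\end{claim}
\begin{proof}
Let $W\subseteq\mathbb R^n$ be the space of height vectors for which all faces of closed clusters have size zero. Let $W_0$ be its slice with the given $h_A,h_B,h_C$. Move to a nearby generic point of $W_0$. Two sites that coincide there coincide throughout $W_0$. They then coincide throughout $W$, since $W$ is spanned by $W_0$ and the translations.

Assume that no cluster is isolated. Let $x_1,\dots,x_X$ be the distinct sites. Let $K_i$ be the set of clusters with site $x_i$, let $V_i$ be the set of their vertices, and put $U=\bigcup_iV_i$. For each $v\in U$, the sites $x_i$ with $v\in V_i$ lie on $\bb v$; join consecutive ones by a \emph{bar}. There are $E=\sum_i|V_i|-|U|$ bars. By Claim~\ref{cl:meet}, no bar has a site in its interior, and outside the disks bars meet only at common ends. By (O2), each disk meets at most one bar. So the sites and bars form a plane straight-line graph.

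Let $d$ be the dimension of its space of \emph{parallel redrawings} (see~\cite{Wh}). These are the placements of the $X$ points in which each bar keeps its direction or has length zero. Each element of $W$ gives a parallel redrawing, and this linear map has a kernel of dimension $n-|U|$. Using Lemma~\ref{lem:sparse},
\[
d\ \ge\ |U|-\sum_{p\text{ closed}}(|p|-2)\ =\ \sum_i\Bigl(|V_i|-\sum_{p\in K_i}(|p|-2)\Bigr)-E\ \ge\ 3X-E .
\]
If the sites are collinear, the bars form disjoint paths and $d=2X-E$, a contradiction. Otherwise, add bars to triangulate the convex hull of the sites, reaching $E'\le3X-6$ bars. A parallel redrawing of this triangulation is determined by the ends of one bar, so these redrawings have dimension $3$. Deleting a bar raises the dimension by at most one. Thus $d\le3+E'-E<3X-E$, again a contradiction.
\end{proof}

\subsection{Opening an Isolated Cluster}

Let $p$ be isolated, with site $x$. By Claim~\ref{cl:meet}, only spans of $V(p)$ contain $x$. If $p$ is a single edge, we regard its boundary as a cycle of length two.

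Beyond each boundary edge $(u,v)$ of $p$ lies a positive face or the outer face. Such a positive face has an edge outside $p$, whose crossing point is not $x$. Its triangle is therefore a tile, with a corner of angle $\delta(u,v)$ at $x$. For each $v\in V(p)$, the walk of $v$ arrives at $x$ and leaves $x$ along the tiles beyond the two boundary edges at $v$. Call $v$ \emph{flat} if the walk continues straight on.

If $v$ is not flat, then $\bb v$ ends at $x$. Otherwise a third step would pass through $x$, and two tiles would overlap. If $v$ is flat, then its walk returns through $x$ in the interior of a step, and the tile of that step covers a half-disk at $x$. The vertices of $p$ have distinct directions, so at most one of them is flat.

\medskip\noindent{\bf Case 1: $p$ is not a corner cluster. }
The angles at $x$ of the tiles beyond the boundary edges sum to $\pi$. If no vertex were flat, these tiles would follow each other all the way around $x$, which needs a total angle of $2\pi$. So exactly one vertex is flat. The tiles fill a half-disk on one side of its line, and the other spans of $V(p)$ leave $x$ into that side. Take a model from Lemma~\ref{lem:model} with the flat vertex as $0$.

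\medskip\noindent{\bf Case 2: $p$ is a corner cluster. }
Say $x=z_{AB}$ and the chosen exit lies across $\ell_A$. A half-disk at $x$ would overlap the exterior of $\Delta$, so no vertex is flat. All spans of $V(p)$ thus end at $x$ and leave it within $\Delta$. Take the fan with base $A$ and last ray $B$. Its triangles lie in the exit, and near $x$ its rays lie in the union of $\Delta$ and the exit. Only a neighbour of $B$ reaches $\ell_B$.

\medskip
In both cases, choose a disk $D_p$ centred at $x$ that avoids all other disks, crossing points and spans. If $p$ is not a corner cluster, let it also avoid the parts of $\ell_A,\ell_B,\ell_C$ outside $\Delta$. By Lemma~\ref{lem:linear}, we can give $p$ the shape of the model scaled by $\varepsilon$, keeping the sizes of all other negative faces. The heights change by $O(\varepsilon)$. For small $\varepsilon>0$, the spans of $V(p)$ are contained in the corresponding line and rays of the model. So (O1)--(O3) hold, and $p$ is now open.

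\begin{proof}[Proof of Lemma~\ref{lem:main}]
Apply Claim~\ref{cl:iso} and open the isolated cluster, until all clusters are open. There are then no sites, so by Claim~\ref{cl:meet} spans meet only inside disks. Now (a) and (c) follow from (O2), (O3), the choice of the disks, and Case~2.

For (b), let $Z'$ be $\overline Z\cap\Delta$ with the corners removed. It is compact by (Z2) and disjoint from the sketch by (Z1). Keep all changes so small that the inner spans never meet $Z'$. The site of an isolated cluster in Case~1 lies in $\Delta$ and on an inner span, and it is not a corner. So its disk can be chosen disjoint from $\overline Z$. Choose the disks of the corner clusters inside the neighbourhoods of (Z2). Outside the disks, the spans lie in $\Delta$. Finally, no inner span contains a corner, since the representation is simple. This gives (b).
\end{proof}

\section{From Tame Triangulations to All Planar Graphs}

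We first treat triangulations. Here the number of directions is arbitrary.

\begin{theorem}\label{thm:tri}
Let $G$ be a triangulation, properly coloured with directions. Suppose that $G$ has no monotone hole and no monotone cycle with six or more vertices. Then $G$ has a segment representation with these directions.
\end{theorem}
\begin{proof}
For a triangle $T$ of $G$, take $T$ together with its interior, and delete the interiors of all triangles within it whose sign is opposite to that of $T$. Call the result $G_T$, mirroring its embedding if $T$ is negative.

We claim that $G_T$ is tame. Otherwise, take a shortest negative cycle of $G_T$ with a vertex inside. It is not a triangle, by construction. A chord on either side would give a shorter such cycle. So it is a monotone hole of $G$, a contradiction.

We proceed in rounds. At the start of a round, we have a simple representation by spans of the triangulation obtained from $G$ by deleting the interiors of some \emph{pending} triangles. These are empty and all have the same sign. Initially we draw only the outer triangle, which is pending. In a round we draw $G_T$ in $\Delta_T$ for each pending $T$. Those negative faces of the graphs $G_T$ that enclose vertices of $G$ become the new pending triangles. It remains to keep the different $G_T$ from interfering.

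\medskip\noindent{\bf Step 1: Separating the sketches. }
Perturb the current heights generically, and put the sketch of $G_T$ into $\Delta_T$ for every pending $T$. These triangles have disjoint interiors. Let $T=(v,a,b)$, and let $y$ be a point of its sketch on $\bb v$ other than a corner. Then $y$ is a fixed proper convex combination of $z_{va}$ and $z_{vb}$.

The positions of the points $z_{vu}$ along $\ell_v$ are independent variables, so $y$ is none of them. If $y$ were on the sketch of another pending triangle, that triangle would have the form $\{v,c,d\}$ with $\{c,d\}\ne\{a,b\}$, and $y$ would be a fixed convex combination of $z_{vc}$ and $z_{vd}$. Genericity excludes this too. Thus each sketch avoids all current segments except its three sides. Two sketches can meet only at $z_{uv}$, where $uv$ is an edge of both triangles.

\medskip\noindent{\bf Step 2: Choosing exits and an order. }
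Suppose that pending triangles $T,T'$ share an edge $uv$. They have the same sign, so the directions of their third vertices lie in different arcs between $\theta(u)$ and $\theta(v)$. Hence $\Delta_T$ and $\Delta_{T'}$ lie in adjacent quadrants at $z_{uv}$. If possible, choose the exit of $T$ at this corner to be different from the quadrant of $T'$. If this is not possible, say that $T$ \emph{waits for} $T'$. At unshared corners, choose any exit.

If $T$ and $T'$ waited for each other, both corner clusters at $uv$ would have four vertices. By Lemma~\ref{lem:glue}, their union would be bounded by a monotone 6-cycle, which is excluded. By the same lemma, the adjacency graph of the pending triangles is a forest. So we can order them such that each comes after those for which it waits.

\medskip\noindent{\bf Step 3: Filling the triangles. }
Apply Lemma~\ref{lem:main} to each $T$ in this order. Let $Z$ be the union of all segments drawn so far except the three of $T$, the sketches of the later triangles, and the interiors of the triangles of the negative faces drawn earlier in this round.

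The sketch of $T$ was part of $Z$ in the earlier applications of this round. So (Z1) follows from Step~1 and conclusions (b) and (c).

For (Z2), consider a corner $c=z_{uv}$ of $\Delta_T$. No segment of the representation other than $\bb u,\bb v$ contains $c$. A later sketch contains $c$ only if its triangle $T'$ shares $uv$. Near $c$, and apart from $c$, it lies in the open quadrant of $T'$. This is not the exit of $T$, since $T$ does not wait for $T'$. Next, by (b), an earlier negative triangle contains $c$ only if it comes from a pending triangle $T'$ that shares $uv$. By (c), it lies in the exit of $T'$. Since $T'$ does not wait for $T$, this is the quadrant opposite to that of $T$. So this negative triangle meets $\Delta_T$ only in $c$, and its interior avoids the exit of $T$. Hence (Z2) holds.

By (a)--(c) and the choice of $Z$, the round ends with a simple representation in which the new pending triangles are empty. Each round adds a vertex, so eventually all of $G$ is drawn.
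\end{proof}

For Theorem~\ref{thm:five}, we use Thomassen's theorem~\cite{Th}: a plane graph can be properly coloured from any lists that have size at least three on the outer face and at least five elsewhere.

\begin{proof}[Proof of Theorem~\ref{thm:five}]
We may assume that $G$ is connected and has at least three vertices. Fix an embedding, and five directions that include those in use.

Consider a face with boundary walk $v_0,\dots,v_{m-1}$. Insert into it a cycle $R=(r_j)$ and, further in, a cycle $R'=(r'_j)$, both indexed modulo $4m$. Join $v_i$ to $r_{4i},\dots,r_{4i+4}$, join $r'_j$ to $r_j$ and $r_{j+1}$, and join a new hub to all of $R'$. Doing this in every face gives a triangulation $G'$ with $G$ as an induced subgraph. Each $r_j$ has at most two old neighbours, so by Thomassen's theorem the colouring extends to $G'$ with the same five directions.

Monotone cycles now have at most five vertices. We show that a hole $H$ of length at most five that contains a new vertex is the neighbourhood of a vertex of degree five. Such a hole uses at most four directions and is not monotone.

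Suppose that $H$ has no old vertex. The holes of the strip $R\cup R'$ run all the way around it and are too long, so $H$ contains the hub. It then has exactly two vertices in $R'$ and two in $R$, and it is the neighbourhood of a vertex of $R'$.

Otherwise, take a maximal path of new vertices in $H$. Its ends lie in $R$. It is not a single vertex, since two old neighbours of a vertex of $R$ are adjacent. If it has two or three vertices, it is a subpath of $R$, and one of its ends has an index not divisible by $4$. The only old neighbour of this end is also adjacent to the next vertex of the path, which is impossible in a hole. So the path has four vertices, and $H$ has a single old vertex $v$. The ends of the path are at most three apart on $R$, so they are joined to the same occurrence of $v$ in the boundary walk. The vertices of $R$ between them are also adjacent to $v$. Hence the path is $r_j,r'_j,r'_{j+1},r_{j+2}$, and $H$ is the neighbourhood of $r_{j+1}$.

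Thus Theorem~\ref{thm:tri} applies to $G'$. Deleting the segments of the new vertices gives the result.
\end{proof}

\section{Six Directions and Infinite Graphs}

\subsection{Six Directions}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Take two non-adjacent vertices $x,z$ and six copies of the following \emph{block}. It has a path $a,b,c$ whose vertices are all joined to $x$ and $z$. It has four more vertices, with neighbourhoods
\[
N(p)=\{a,b,z\},\quad N(\bar p)=\{a,b,x\},\quad N(q)=\{b,c,z\},\quad N(\bar q)=\{b,c,x\}.
\]
Arrange the blocks cyclically. Between consecutive blocks add a \emph{link}, a vertex adjacent to $c$ in one block and to $a$ in the next. This graph has 50 vertices and is planar: the paths and links form a cycle, with $x$ on one side and $z$ on the other.

Give colour $0$ to $x$, $z$ and the links, colour $1$ to $a$, colour $2$ to $p,\bar p$, colour $3$ to $b$, colour $4$ to $q,\bar q$, and colour $5$ to $c$. Deleting all but one vertex of colour $0$ leaves a chordal graph. So every hole repeats colour $0$.

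Assume that a representation exists. Call the segments $\bb a,\bb b,\bb c$ of all blocks \emph{transversals}, and call their points on $\bb x$ and $\bb z$ \emph{feet}. If $\ell_x$ and $\ell_z$ are parallel, they are distinct, and we let $S$ be the closed strip between them. Otherwise the directions of all transversals lie in the same arc between those of $\bb x$ and $\bb z$. Each transversal then cuts across one of two opposite wedges. They all use the same wedge, since $\bb x$ and $\bb z$ do not both contain its apex. We let $S$ be this closed wedge. In both cases $S=H_x\cap H_z$ for closed half-planes bounded by $\ell_x$ and $\ell_z$.

We use the following fact. Write three lines as linear functions of the signed distance $t$ from a reference line, and let their slopes be $\alpha_1<\alpha_2<\alpha_3$. If lines $i$ and $j$ meet at $t=t_{ij}$, then
\begin{equation}\label{eq:avg}
(\alpha_3-\alpha_1)\,t_{13}=(\alpha_2-\alpha_1)\,t_{12}+(\alpha_3-\alpha_2)\,t_{23}.
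\end{equation}
So $t_{13}$ lies between $t_{12}$ and $t_{23}$.

At least two blocks have neither an extreme foot on $\bb x$ nor an extreme foot on $\bb z$. Consider such a block. If $\bb a\cap\bb b$ and $\bb b\cap\bb c$ were both in $S$, then so would be $\ell_a\cap\ell_c$, by~\eqref{eq:avg} for $\ell_x$ and for $\ell_z$. Then $\bb a$ and $\bb c$ would meet. Hence one of the two points lies outside $H_x$ or outside $H_z$. The four cases are alike, so assume that $\bb a\cap\bb b\notin H_x$.

Draw $\ell_x$ horizontally with $H_x$ above it, and with the foot of $\bb a$ to the left of that of $\bb b$. By~\eqref{eq:avg} for $a,p,b$, the segment $\bb p$ has a point below $\ell_x$. Let $y=\ell_p\cap\ell_x$. If $y$ were in the interval spanned by the feet on $\bb x$, then $\ell_p$ would cut across $S$ and meet $\ell_z$ above $\ell_x$. Since $\bb p$ meets $\bb z$, it would contain $y$ and so meet $\bb x$. Thus $y$ is to the left or to the right of all these feet.

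If $y$ is to the left, then $\bb p$ meets $\bb a$ above $\ell_x$ and meets $\bb b$ below it. The triangle formed by $\bb a,\bb b,\bb p$ therefore meets $\ell_x$ in the interval from $y$ to the foot of $\bb a$. If $y$ is to the right, it meets $\ell_x$ in the interval from the foot of $\bb b$ to $y$. Either way, the interior of the triangle contains an extreme foot, which belongs to another block.

The other five blocks and the four links between them form a connected set that avoids $\bb a,\bb b,\bb p$. So they all lie inside this triangle. This holds for two different blocks, and each of the two triangles lies in the interior of the other. This is a contradiction.
\end{proof}

\subsection{Infinite Graphs}\label{sec:inf}

The last proof uses the idea behind Moore's theorem on triods~\cite{Mo}.

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
Take two non-adjacent vertices $x,z$ and countably many copies of the following block. It has adjacent vertices $t,t'$, both joined to $x$ and $z$. A vertex $s$ is joined to $x,t,t'$, and a vertex $u$ to $s,t,t'$. Likewise $\bar s$ is joined to $z,t,t'$, and $\bar u$ to $\bar s,t,t'$. This graph is planar. Give one direction to $x,z$ and all copies of $u,\bar u$, a second to $t$, a third to $t'$, and a fourth to $s,\bar s$. Every hole contains both $x$ and $z$, so Theorem~\ref{thm:five} applies to all finite induced subgraphs.

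Assume that the whole graph has a representation with finitely many directions. Pass to a sequence of blocks along which each of the six vertices keeps its direction, and its segment converges in the Kuratowski sense. Each limit is a closed convex subset of a line, possibly empty or unbounded. If two adjacent vertices have non-empty limits, then their crossing points converge, so the limits meet. Call a vertex \emph{long} if its limit has more than one point.

Suppose that the limits of some pairwise adjacent long vertices share a point $o$, and that their union leaves $o$ along three different rays. Take a small disk around $o$ and three disjoint boundary arcs around these rays. Every late block contains a connected subset of the disk that meets all three arcs. Two such disjoint sets, together with a point outside the disk, would give a plane drawing of $K_{3,3}$. Consequently, the limits of two adjacent long vertices meet in an endpoint of both, and those of three pairwise adjacent long vertices have no common point.

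The vertices $t,t'$ are long, since their limits meet the disjoint segments $\bb x$ and $\bb z$. By symmetry, assume that the common point of their limits is not on $\bb x$. The limit of $s$ meets $\bb x$ and both these limits, so $s$ is long. Hence the limits of $t,t',s$ are exactly the sides of a proper triangle. In particular they are bounded, so the limit of $u$ is non-empty. It meets all three sides, so $u$ is long. It meets the limit of $t$ in an endpoint, which also lies in the limit of $t'$ or $s$. This is a common point of three pairwise adjacent long vertices, a contradiction.
\end{proof}

\section{Conclusions and Outlook}\label{sec:end}

Five is the largest number of directions for which the absence of monotone holes guarantees a segment representation of a coloured planar graph. For triangulations, Theorem~\ref{thm:tri} allows any number of directions if long monotone cycles are excluded as well.

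The main question remains open: do five directions suffice for every finite planar graph? By~\cite{G4} this would be optimal. By Theorem~\ref{thm:five}, it would follow from a positive answer to the following question.

\begin{quote}
Does every planar graph have a proper colouring by $\mathbb Z_5$ in which no induced cycle of length four or five has distinct colours in cyclic order?
\end{quote}

Even less would do. The proof of Theorem~\ref{thm:tri} only needs each $G_T$ to be tame, so within each $G_T$ it tolerates monotone holes of one of the two orientations.

Our construction shrinks clusters one after another, and we have no useful bound on the coordinates. The representations of~\cite{BD} fit on a linear grid. How large a grid is needed when the directions are prescribed and rational?

\begin{thebibliography}{99}\small
\bibitem{BD} T.~Biedl and M.~Derka. 1-string $B_2$-VPG representation of planar graphs. arXiv:1411.7277, 2014; SoCG 2015.
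\bibitem{dC} N.~de Castro, F.~J. Cobos, J.~C. Dana, A.~M\'arquez and M.~Noy. Triangle-free planar graphs as segment intersection graphs. \emph{J. Graph Algorithms Appl.} 6(1):7--26, 2002.
\bibitem{CG} J.~Chalopin and D.~Gon\c calves. Every planar graph is the intersection graph of segments in the plane. \emph{STOC 2009}, 631--638.
\bibitem{CGO} J.~Chalopin, D.~Gon\c calves and P.~Ochem. Planar graphs have 1-string representations. \emph{Discrete Comput. Geom.} 43, 2010.
\bibitem{CU} S.~Chaplick and T.~Ueckerdt. Planar graphs as VPG-graphs. \emph{J. Graph Algorithms Appl.} 17, 2013.
\bibitem{EET} G.~Ehrlich, S.~Even and R.~E. Tarjan. Intersection graphs of curves in the plane. \emph{J. Combin. Theory Ser. B} 21, 1976.
\bibitem{FOP} H.~de Fraysseix, P.~Ossona de Mendez and J.~Pach. Representation of planar graphs by segments. In \emph{Intuitive Geometry} (Szeged, 1991).
\bibitem{G3} D.~Gon\c calves. 3-colorable planar graphs have an intersection segment representation using 3 slopes. \emph{WG 2019}, 351--363.
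\bibitem{G4} D.~Gon\c calves. Not all planar graphs are in PURE-4-DIR. \emph{J. Graph Algorithms Appl.} 24(3):293--301, 2020.
\bibitem{GIP} D.~Gon\c calves, L.~Isenmann and C.~Pennarun. Planar graphs as L-intersection or L-contact graphs. \emph{SODA 2018}; arXiv:1707.08833.
\bibitem{HNZ} I.~B.-A. Hartman, I.~Newman and R.~Ziv. On grid intersection graphs. \emph{Discrete Math.} 87, 1991.
\bibitem{KN} F.~Kardo\v s and J.~Narboni. On the 4-color theorem for signed graphs. \emph{European J. Combin.} 91, 2021.
\bibitem{Ken} R.~Kenyon. Families of convex tilings. arXiv:2106.03655, 2021.
\bibitem{KS} R.~Kenyon and S.~Sheffield. Dimers, tilings and trees. \emph{J. Combin. Theory Ser. B} 92, 2004.
\bibitem{Mo} R.~L. Moore. Concerning triods in the plane and the junction points of plane continua. \emph{Proc. Natl. Acad. Sci. USA} 14, 1928.
\bibitem{Sch} E.~R. Scheinerman. \emph{Intersection Classes and Multiple Intersection Parameters of Graphs}. PhD thesis, Princeton University, 1984.
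\bibitem{Th} C.~Thomassen. Every planar graph is 5-choosable. \emph{J. Combin. Theory Ser. B} 62:180--181, 1994.
\bibitem{West} D.~West. Open problems. \emph{SIAM J. Discrete Math. Newsletter}, 1991.
\bibitem{Wh} W.~Whiteley. Some matroids from discrete applied geometry. \emph{Contemp. Math.} 197, 1996.
\end{thebibliography}

\end{document}
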